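\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{alg}[theo]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\keff}{k_{\mathtt{eff}}}
\newcommand{\us}{\underline\sigma}
\newcommand{\os}{\overline\sigma}
\newcommand{\amp}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\title{Monte Carlo Criticality Calculations\\ without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monte Carlo power iteration is the standard way to decide whether a fissile system is subcritical. Whitesides showed in 1971 that it can give a falsely reassuring answer when the system is large. Existing error bounds depend on the spectral gap, which is unknown and can be exponentially small in the size of the system. We give a theory that does not involve the gap. First, we construct from a single run an explicit upper confidence bound for $\keff$, or for the time eigenvalue. It is valid for every reactor and at every iteration, with no burn-in. Second, for reciprocal reactors with measurable cross-sections, this bound comes within $\eps$ of the eigenvalue at cost $O(\text{volume}\times\eps^{-2})$. No randomised algorithm improves on this by more than a factor of order $\log^3(1/\eps)$. Third, without reciprocity, a stratified iteration finds the time eigenvalue at a cost polynomial in the diameter, provided there are no thin streaming channels. If such channels are allowed, every algorithm has exponential cost.
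\end{abstract}

\section{Introduction: the criticality of large systems}

The neutron transport equation (NTE) governs the mean behaviour of neutrons in a fissile medium. We use the model of Cox, Harris, Kyprianou and Wang \cite{CHKW}. Let $D\subset\R^3$ be open, bounded, smooth and convex. Let $V=\{v\in\R^3:v_{\min}\le|v|\le v_{\max}\}$ with $0<v_{\min}<v_{\max}<\infty$, and put $E=D\times V$. The backwards NTE is
\begin{equation}\label{NTE}
\partial_t\psi_t(r,v)=v\cdot\nabla\psi_t(r,v)-\sigma(r,v)\psi_t(r,v)+\int_V\Sigma(r,v,v')\psi_t(r,v')\dd v',
\end{equation}
and neutrons that leave $D$ are lost. The total cross-section $\sigma=\sigma_{\mathtt s}+\sigma_{\mathtt f}$ is the sum of the scattering and fission rates. The transfer kernel is $\Sigma=\Sigma_{\mathtt s}+\Sigma_{\mathtt f}$, where $\Sigma_{\mathtt s}=\sigma_{\mathtt s}\pi_{\mathtt s}$ and $\Sigma_{\mathtt f}=\sigma_{\mathtt f}\pi_{\mathtt f}$. Here $\pi_{\mathtt s}(r,v,\cdot)$ is a probability density, and the mass $m_{\mathtt f}(r,v)$ of $\pi_{\mathtt f}(r,v,\cdot)$ is the mean number of offspring. Capture counts as fission without offspring.

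A \emph{reactor} is a choice of $D$ and of these cross-sections. We always assume (H1) and (H2) of \cite{CHKW}, with the constants named as follows.

\medskip\noindent
{\bf (A1)} \emph{The cross-sections are bounded and measurable, and}
\[
0<\us\le\sigma\le\os,\qquad 0<a\le\Sigma\le b,\qquad m_{\mathtt f}\le\overline m .
\]

The complexity of estimating the lead eigenvalue of \eqref{NTE} to accuracy $\eps$ was first studied in \cite{CHKW}, for independent simulations. The cost bounds there are of order $\eps^{-4}$ at criticality and exponential in $1/\eps$ otherwise. That paper points out that power iteration, the method used in industry, had no rigorous analysis. Cox, Davis, Hofstadler and Kyprianou \cite{CDHK} have now proved that it converges at the Monte Carlo rate on a fixed reactor. Their constants depend on that reactor's rate of convergence to equilibrium and on a lower bound for its eigenfunction.

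This leaves open the question that matters for safety. Whitesides \cite{W} observed that a simulation of a large system may miss a small critical component, and then report an eigenvalue that is far too low. This is the ``$k$-effective of the world'' problem \cite{Brown,Blom}. A bound in terms of the spectral gap does not resolve it. The gap is harder to find than the eigenvalue, and for two similar cores separated by an absorber it is exponentially small in their distance. One would like to know when the output of a run can be trusted, and how the necessary work grows with the size of the reactor, in terms of known quantities only. We prove the following.

\begin{enumerate}
\item The cycle estimates of a power iteration determine an explicit upper confidence bound for the eigenvalue. It uses only $|D|$, $|V|$ and elementary bounds on the cross-sections, and it is valid for every reactor (Theorem \ref{cert}).
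\item For reciprocal reactors this bound is accurate to $\eps$ at cost $C|D|\eps^{-2}$, whatever the gap (Corollary \ref{main}). We also give population sizes and run lengths that suffice for the ordinary estimator. The cost is optimal among all algorithms, up to a factor $\log^3(1/\eps)$ (Theorem \ref{lower1}).
\item Without reciprocity, the time eigenvalue can be found at a cost polynomial in the diameter and in one geometric constant $\Theta$ (Theorem \ref{strat}). This constant is itself polynomial for voxel geometries and for arrays of spheres. If $\Theta$ is unrestricted, even deciding criticality has exponential cost (Theorem \ref{lower2}).
\end{enumerate}

Section \ref{S2} sets up the two eigenvalue problems. Sections \ref{S3} and \ref{S4} treat power iteration, Section \ref{S5} treats stratification, and Section \ref{S6} gives the lower bounds. Section \ref{S7} discusses earlier work and open questions. The longer proofs are in the appendices.

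\section{Mild NTE and stochastic representation}\label{S2}

\subsection{The two eigenvalue problems}

For $x=(r,v)\in E$ let $\kappa(x)=\inf\{t>0:r+tv\notin D\}$, and define
\[
S_tu(r,v)=\e^{-\int_0^t\sigma(r+sv,v)\dd s}\,u(r+tv,v)\one_{\{t<\kappa(r,v)\}},\qquad G_z=\int_0^\infty\e^{-zt}S_t\dd t,\quad z\in\R .
\]
We write $\Sigma,\Sigma_{\mathtt s},\Sigma_{\mathtt f}$ also for the corresponding integral operators in the velocity variable. The semigroup $(\psi_t)$ of \eqref{NTE} solves the mild equation
\begin{equation}\label{mild}
\psi_t=S_t+\int_0^tS_s\Sigma\,\psi_{t-s}\dd s,
\end{equation}
and $\psi_t1\le\e^{b|V|t}$. We treat two problems in parallel. Each has a nonnegative kernel $Q$, a lead eigenvalue $k_*$ and an eigenfunction $\varphi$.

\medskip\noindent
{\bf The time problem.} Under (A1) there are $\lambda_*\in\R$ and a bounded measurable $\varphi:E\to(0,\infty)$ with $\psi_t\varphi=\e^{\lambda_*t}\varphi$ for all $t$; see \cite{HKV} and \cite[Theorem 3.1]{CHKW}. We put $Q=\psi_1$ and $k_*=\e^{\lambda_*}$. Note that $\lambda_*\le b|V|$. Applying \eqref{mild} to $\varphi$ with $t>\kappa$ gives
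\begin{equation}\label{eigT}
\varphi=G_{\lambda_*}\Sigma\varphi .
\end{equation}

\noindent
{\bf The generation problem.} Let $\mathsf R=\sum_{n\ge0}(G_0\Sigma_{\mathtt s})^nG_0$, so that $\mathsf R1$ is the mean time until a neutron leaks or undergoes fission. The next-generation kernel is $Q=\mathsf R\Sigma_{\mathtt f}$, and $k_*=\keff=\lim_n\|Q^n1\|_\infty^{1/n}$. We take it as part of this problem that $k_*>0$ and that $Q\varphi=k_*\varphi$ for some bounded $\varphi\ge0$, $\varphi\not\equiv0$. Sufficient conditions are given in \cite{CHKV,CDHK}. Since $\mathsf R=G_0+G_0\Sigma_{\mathtt s}\mathsf R$,
\begin{equation}\label{eigG}
\varphi=G_0(\Sigma_{\mathtt s}+k_*^{-1}\Sigma_{\mathtt f})\varphi .
\end{equation}

In both problems $\mu$ is the uniform probability on $E$, and $\rho(r)=\int_V\varphi(r,v)\dd v$, extended by zero outside $D$.

\subsection{Moves and their cost}

A \emph{look-up} reads all the cross-sections at one position $r$. The \emph{cost} of an algorithm is its expected number of look-ups. A \emph{move} from $x$ is a random pair $(Y,W)$ with $0\le W\le g$, for a constant $g$, and $\E_x[Wu(Y)]=Qu(x)$ for all bounded $u$.

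In the time problem we use a killed neutron random walk. Put $\Lambda=\os+b|V|$ and $\alpha=\Sigma1$. The particle flies straight and dies on leaving $D$. At each ring of a Poisson clock of rate $\Lambda$ it makes a look-up. With probability $\alpha/\Lambda$ it then takes a new velocity with density $\Sigma/\alpha$. With probability $(\sigma+b|V|-\alpha)/\Lambda$ it dies, and otherwise it continues. The semigroup of this walk is $\e^{-b|V|t}\psi_t$. Let $Y$ be its state at time $1$, and let $W$ be $g=\e^{b|V|}$ if it is alive and $0$ otherwise. The cost is at most $\Lambda$.

In the generation problem we follow a physical neutron, using a clock of rate $\os$. If it leaks, $W=0$. If it undergoes fission, $W=m_{\mathtt f}$, and $Y$ is the fission site together with a velocity of density $\pi_{\mathtt f}/m_{\mathtt f}$. Here $g=\overline m$, and the cost is at most $\os\|\mathsf R1\|_\infty$.

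\subsection{Further hypotheses}

The confidence bound needs only (A1). The complexity results also exclude degenerate, deeply subcritical systems, by means of a constant $\eta>0$.

\medskip\noindent
{\bf (A2)} \emph{In the time problem, $\lambda_*+\us\ge\eta$. In the generation problem, $k_*\ge\eta$ and $\mathsf R1\le1/\eta$.}

\medskip
The optimal bounds use reciprocity, that is, detailed balance with reversal of velocities.

\medskip\noindent
{\bf (A3)} \emph{There is an even function $M:V\to[1,\overline M]$ such that}
\[
\sigma(r,v)=\sigma(r,-v),\qquad M(v)\Sigma(r,v,v')=M(v')\Sigma(r,-v',-v).
\]
\emph{In the generation problem, the second identity also holds for $\Sigma_{\mathtt f}$, and $a\chi(r)\le\Sigma_{\mathtt f}(r,v,v')\le b\chi(r)$ for some $\chi:D\to[0,1]$ with $\int\chi>0$.}

\medskip
This covers the one-group model, in which the cross-sections depend on $r$ alone, in an arbitrary measurable way. Non-fissile regions are allowed.

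Constants $c,C>0$ may change from line to line. They depend only on $V$ and on the constants in the hypotheses in force. In particular they do not depend on $D$ or on the spectral gap.

\section{Power iteration and a certificate of subcriticality}\label{S3}

\begin{alg}[Power iteration]\label{PI}
Set $\gamma_0=\mu$, and write $Z_t=\gamma_t(1)$. At step $t$, choose a population size $N_t\ge1$, which may depend on the past. If $Z_t=0$, set $\gamma_{t+1}=0$. Otherwise draw $N_t$ independent points from $\gamma_t/Z_t$, make independent moves $(Y^i,W^i)$ from them, and set
\[
\gamma_{t+1}=\frac{Z_t}{N_t}\sum_{i=1}^{N_t}W^i\delta_{Y^i}.
\]
\end{alg}

The ratio $Z_{t+1}/Z_t$ is the usual cycle estimate of $k_*$. Given the past, $\gamma_{t+1}$ has mean $\gamma_tQ$, so $\E Z_t=\mu Q^t1$.

We need just one property of the unknown eigenfunction. Define
\[
\Gamma(k)=\frac{4b^4|V|^3|D|}{\us+\log k}\quad(k>\e^{-\us})\qquad\text{or}\qquad
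\Gamma(k)=\frac{4b^4|V|^3|D|}{\us\,(k\wedge1)^4}\quad(k>0),
\]
in the time problem and the generation problem respectively.

\begin{lem}[Importance bound]\label{imp}
If $k_*$ lies in the domain of $\Gamma$, then $\|\varphi\|_\infty\le\Gamma(k_*)\mu(\varphi)$.
\end{lem}

For $T\ge1$ consider the observable function
\[
\Xi_T(k)=g\sum_{t=0}^{T-1}\frac{Z_t}{N_t\,k^{t+1}}+\frac{Z_T}{k^T}.
\]
The product $\Gamma\,\Xi_T$ decreases continuously and strictly from $\infty$ to $0$ on the domain of $\Gamma$. So for $\delta\in(0,1)$ there is a unique $\hat k_T$ with
\begin{equation}\label{khat}
\Gamma(\hat k_T)\,\Xi_T(\hat k_T)\,\log(\e/\delta)=1 .
\end{equation}

\begin{theo}[Upper confidence bound]\label{cert}
In either problem, for every reactor satisfying {\rm(A1)} and every choice of population sizes,
\[
\P\big(k_*<\hat k_T\ \text{ for all }T\ge1\big)\ge1-\delta .
\]
\end{theo}

Lemma \ref{imp} and Theorem \ref{cert} are proved in Appendix \ref{AppA}. For example, take a constant population $N$ and declare the reactor subcritical as soon as
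\[
\frac gN\sum_{t<T}Z_t+Z_T\le\frac{\us}{4b^4|V|^3|D|\log(\e/\delta)} .
\]
A critical or supercritical reactor ever passes this test with probability at most $\delta$. There is no assumption that the source has converged. On a difficult reactor $\hat k_T$ may be too large, and we now ask when it is accurate.

\section{Complexity analysis of power iteration}\label{S4}

Define the \emph{amplification} of a reactor by
\[
\amp=\sup_{0<\eps\le1}\ \eps\sum_{t\ge0}(k_*\e^{\eps})^{-t}\mu Q^t1\ \ge 1.
\]
It measures how far a uniform source can temporarily outgrow $k_*^t$.

\begin{theo}[Power iteration complexity]\label{comp}
Suppose {\rm(A1)} and {\rm(A2)} hold, and let $A\ge\amp$. There are $c,C$ such that the following hold in either problem.
\begin{enumerate}
\item[(i)] Let $\eps\in(0,1]$ and $N\ge CA|D|/\eps$. Take $N_t=\lceil N\e^{-\eps t/2}\rceil$, $T=\lceil2\eps^{-1}\log N\rceil$ and $\delta=1/8$. Then the algorithm makes at most $5N/\eps$ moves, and
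\[
\P\big(k_*<\hat k_T\le\e^\eps k_*\big)\ge3/4 .
\]
\item[(ii)] Let $T\ge1$ and $N_t\equiv N\ge CA|D|T$. With probability at least $3/4$,
\[
c/|D|\le Z_t/k_*^t\le CAT\qquad\text{for all }t\le T .
\]
\end{enumerate}
\end{theo}

\begin{proof}
Write $k=k_*$ and $\Gamma=\Gamma(k)$. By Lemma \ref{imp} and (A2), $1\le\Gamma\le C|D|$ and $g/k\le C$. Note that $\log(8\e)<4$.

(i) We have $N_t\ge N\e^{-\eps t/2}$ and $\e^{-\eps T/2}\le1/N$. The definition of $\amp$, used at $\eps/2$, gives
\[
\E\,\Xi_T(k\e^\eps)\le\frac{g/k+1}{N}\sum_{t\ge0}(k\e^{\eps/2})^{-t}\mu Q^t1\le\frac{2(g/k+1)A}{N\eps}.
\]
By \eqref{khat} and Markov's inequality, $\P(\hat k_T>k\e^\eps)\le4\Gamma\,\E\,\Xi_T(k\e^\eps)$. This is at most $1/8$ when $C$ is large. Theorem \ref{cert} controls the other side. The number of moves is at most $N/(1-\e^{-\eps/2})+T\le5N/\eps$.

(ii) The definition of $\amp$, used at $1/T$, gives $\E\sum_{t\le T}Z_t/k^t\le\e AT$. So this sum is at most $8\e AT$ with probability at least $7/8$. On that event the upper bound holds, and $\Xi_t(k)-Z_t/k^t\le8\e ATg/(kN)\le1/(8\Gamma)$ for $1\le t\le T$. By Theorem \ref{cert}, with probability at least $7/8$ we have $\Xi_t(k)>1/(4\Gamma)$ for all $t\ge1$. On both events, $Z_t/k^t\ge1/(8\Gamma)$ for all $t\le T$.
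\end{proof}

Reciprocity does not make $Q$ self-adjoint, because it reverses velocities. It does make $Q$ symmetric for an indefinite bilinear form. Together with positivity, this is enough for the following result, proved in Appendix \ref{AppB}.

\begin{theo}[Reciprocal reactors do not amplify]\label{recip}
Under {\rm(A1)--(A3)}, $\amp\le C$ in either problem.
\end{theo}

\begin{cor}[Cost linear in the volume]\label{main}
Suppose {\rm(A1)--(A3)} hold, and let $\eps\in(0,1]$ and $\delta\in(0,1/4]$.
\begin{enumerate}
\item[(i)] Each of $\lambda_*$ and $\log\keff$ can be estimated to within $\eps$, with probability at least $1-\delta$, at cost at most
\[
C\,|D|\,\eps^{-2}\log(1/\delta).
\]
\item[(ii)] Run $T\ge C\eps^{-1}\log(2+|D|/\eps)$ cycles with a constant population $N\ge C|D|T$, and discard any number $T_0\le T/2$ of them. With probability at least $3/4$, the geometric mean of the remaining cycle estimates is within a factor $\e^{\eps}$ of $k_*$.
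\end{enumerate}
\end{cor}

\begin{proof}
Use Theorem \ref{comp} with $A$ constant. For (i), take the median of $O(\log(1/\delta))$ independent runs; each move costs at most $C$. For (ii), the geometric mean is $(Z_T/Z_{T_0})^{1/(T-T_0)}$, and its logarithm is within $2\log(C|D|T)/T$ of $\log k_*$.
\end{proof}

Part (ii) answers Whitesides' question for reciprocal systems. Up to a logarithm, it suffices to use $1/\eps$ neutrons per unit volume for $1/\eps$ generations. The logarithm is absent from (i) because the population there decreases geometrically.

\section{Complexity analysis of stratified iteration}\label{S5}

Without reciprocity, the amplification can be exponentially large. We then use a different population control. In this section we consider the time problem on $D=LD_0$, where $L\ge1$ and $D_0$ is a fixed smooth convex domain. Constants may depend on $D_0$. By convexity,
\begin{equation}\label{fat}
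|D\cap B(r,\nu)|\ge c\nu^3,\qquad r\in D,\ 0<\nu\le1 .
\end{equation}

A \emph{flight} is a triple $(r,y,s)\in D\times D\times(0,\infty)$ such that $v=(y-r)/s\in V$. Its \emph{transmission} is
\[
q(r,y,s)=\exp\Big(-\int_0^s\sigma(r+tv,v)\dd t\Big).
\]
We put $q=0$ on all other triples. Let $\bar q(r,y,s)$ be the integral of $q$ over $B(r,1)\times B(y,1)\times(s-1,s+1)$. The \emph{streaming constant} $\Theta$ is the least number $\Theta\ge1$ such that
\[
q(r,y,s)\le\Theta\,\bar q(r,y,s)\qquad\text{whenever }s\ge2 .
\]
It is large only if some line is far more transparent than the typical line near it. It does not involve $\Sigma$.

\begin{prop}[Size of the streaming constant]\label{theta}
We always have $\Theta\le\e^{CL}$. We have $\Theta\le CL^{14}$ in each of the following cases, with $C$ depending also on the uniform Lipschitz constant and on the bounds for the radii.
\begin{enumerate}
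\item[(i)] There is a family of disjoint balls, with radii bounded above and away from zero, such that $\sigma$ is Lipschitz in $(r,v)$ on each ball and on the complement of their union.
\item[(ii)] $\sigma$ is Lipschitz in $(r,v)$ on each half-open cube of the unit lattice, and also on the layer $\{\mathrm{dist}(r,\partial D)<1\}$.
\end{enumerate}
\end{prop}

The eigenfunction vanishes at the outgoing boundary, so we first divide out its behaviour there. Let $h(x)=1$ if $\kappa(x)>1$, and $h(x)=1-\e^{-\Lambda\kappa(x)}$ otherwise. Then $h$ is comparable to $\kappa\wedge1$. If $\kappa(x)\le1$, the walk of Section \ref{S2} survives to time $1$ only if its clock rings before time $\kappa(x)$. In that case we condition on this event. In all cases we multiply $W$ by $h(Y)$. The resulting \emph{$h$-move} has weight at most $g$, cost at most $1+\Lambda$, and kernel
\[
Q^hu=\psi_1[hu]/h .
\]

\begin{alg}[Stratified iteration]\label{SI}
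Partition $E$ into cells $\mathcal C_j$ according to the unit lattice cube that contains the position. Set $\gamma_0=\mu$ and $Z_t=\gamma_t(1)$. At step $t$, for each cell with $\gamma_t(\mathcal C_j)>0$, draw $n$ independent points from $\gamma_t$ conditioned on $\mathcal C_j$. Make independent $h$-moves $(Y^{ij},W^{ij})$ from them, and set
\[
\gamma_{t+1}=\sum_j\frac{\gamma_t(\mathcal C_j)}{n}\sum_{i=1}^nW^{ij}\delta_{Y^{ij}} .
\]
\end{alg}

The algorithm works because the eigenfunction, although unknown, varies only by a polynomial factor within a cell. Put $\bar\rho(r)=\int_{B(r,1)}\rho$.

\begin{lem}[Harnack inequality]\label{harn}
Under {\rm(A1)} and {\rm(A2)},
\[
c\,\bar\rho(r)\le\frac{\varphi(r,v)}{h(r,v)}\le C\,\Theta^2L^3\,\bar\rho(r),\qquad(r,v)\in E .
\]
Moreover, for each $R$ there is $C_R$ such that $\bar\rho(y)\le C_R\,\bar\rho(r)$ for all $r,y\in D$ with $|y-r|\le R$.
\end{lem}

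Proposition \ref{theta} and Lemma \ref{harn} are proved in Appendix \ref{AppC}.

\begin{theo}[Stratified iteration complexity]\label{strat}
Suppose {\rm(A1)} and {\rm(A2)} hold, and let $\eps\in(0,1]$. For suitable constants, take $T=\lceil CL/\eps\rceil$ and $n\ge C\Theta^2L^3(\eps^{-1}+\log L)$. Then
\[
\P\big(|T^{-1}\log Z_T-\lambda_*|\le\eps\big)\ge3/4 .
\]
With the smallest such $n$, the cost is at most $C\,\Theta^2L^7\eps^{-1}(\eps^{-1}+\log L)$.
\end{theo}

\begin{proof}
Let $u=\varphi/h$, so that $Q^hu=k_*u$. Put $\zeta_t=\gamma_{t+1}(u)/(k_*\gamma_t(u))$, with $\zeta_t=1$ if $\gamma_t=0$.

A particle drawn from $\mathcal C_j$ ends within distance $\sqrt3+v_{\max}$ of every position in that cell. By Lemma \ref{harn}, its contribution to $\gamma_{t+1}(u)$ is at most
\[
\frac{C\Theta^2L^3}{n}\,\gamma_t(\mathcal C_j)\inf_{\mathcal C_j}u\le\frac{C\Theta^2L^3}{n}\,\gamma_t(u).
\]
Given the past, and if $\gamma_t\ne0$, $\zeta_t$ is therefore a sum of independent variables in $[0,w]$ with total mean $1$, where $w=C\Theta^2L^3/n$. Its conditional variance is at most $w$. Chernoff's bound gives $\P(\zeta_t<1/2)\le\e^{-1/(8w)}$.

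For $y\ge0$ we have $1/(y\vee\frac12)\le1-(y-1)+2(y-1)^2$. Hence
\[
\E\prod_{t<T}(\zeta_t\vee\tfrac12)^{-1}\le\e^{2wT}.
\]
Our parameters ensure that $w\le\eps/8$, $T\e^{-1/(8w)}\le1/12$ and $\e^{-\eps T/4}\le1/12$. By Markov's inequality and a union bound, with probability at least $5/6$,
\[
\gamma_T(u)=k_*^T\mu(u)\prod_{t<T}\zeta_t\ge k_*^T\e^{-\eps T/2}\mu(u).
\]

Chaining Lemma \ref{harn} along a segment, and using $\Theta\le\e^{CL}$, gives $\sup u/\inf u\le\e^{C_0L}$ for a constant $C_0$. So on the above event $Z_T\ge k_*^T\e^{-\eps T/2-C_0L}$. Also $\E Z_T\le k_*^T\mu(u)/\inf u\le k_*^T\e^{C_0L}$, so $Z_T\le12k_*^T\e^{C_0L}$ with probability at least $11/12$. The error bound follows when the constant in $T$ is large compared with $C_0$. Finally, there are at most $CL^3$ cells.
\end{proof}

\section{Lower bounds for all algorithms}\label{S6}

An algorithm may now be any randomised procedure. It knows $D$, $V$ and the constants in the hypotheses, and it learns about the cross-sections through adaptively chosen look-ups. We take $D=B(0,L)$. Both theorems are proved in Appendix \ref{AppD}.

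\begin{theo}[The volume is necessary]\label{lower1}
Fix $V$ and $0<a<b$, and let $\us=\os=|V|(3a+b)/4$, $\overline m=4$ and $\overline M=1$. There are $\eta,\eps_0,c,C>0$ with the following property. Let $\eps\le\eps_0$, $\delta\le1/4$ and $L\ge C\log(1/\eps)$. In either problem, suppose an algorithm estimates $\log k_*$ to within $\eps$, with probability at least $1-\delta$, on every reactor satisfying {\rm(A1)--(A3)}. Then on some such reactor its cost is at least
\[
c\,\frac{|D|\,\eps^{-2}\log(1/\delta)}{\log^3(1/\eps)} .
\]
\end{theo}

So Corollary \ref{main}(i) has the optimal dependence on $|D|$ and $\delta$, and the optimal power of $\eps$.

\begin{theo}[Hidden channels]\label{lower2}
There is a choice of $V$ and of the constants in {\rm(A1)} and {\rm(A2)} for which the following holds for all large $L$. Suppose an algorithm distinguishes $\lambda_*\le-1$ from $\lambda_*\ge1$, with probability at least $3/4$, on all reactors satisfying {\rm(A1)} and {\rm(A2)}. Then on some such reactor its cost is at least $c\,\e^{L}$.
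\end{theo}

Reciprocity therefore cannot be dropped from Theorem \ref{recip} or Corollary \ref{main}. Since $\Theta\le\e^{CL}$, some positive power of $\Theta$ is also unavoidable in Theorem \ref{strat}. The bound of Theorem \ref{cert} remains valid on these reactors.

\section{Discussion}\label{S7}

\subsection{Relation to existing Monte Carlo methods}

\begin{itemize}
\item Algorithm \ref{PI} is a Feynman--Kac particle method, and the unbiasedness of $Z_t$ is standard \cite{DM}. Its closest analysis is \cite{CDHK}, which bounds the $L^p$ error of the usual estimators of $\keff$. For one fixed reactor that result already gives cost $\eps^{-2}$ up to logarithms. What is new here is the confidence bound, the uniformity in the gap, and the dependence on size. Related long-time bounds, under mixing or stability assumptions, are in \cite{CDG,CHV}.

\item For symmetric matrices, the power method with a random start finds the top eigenvalue at a rate independent of the gap \cite{KW}. The nearest stochastic idea we know is due to Bravyi \cite{Bravyi}. He tests the top eigenvalue of a symmetric nonnegative matrix by asking whether a branching walk survives while its population stays bounded. His analysis uses second moments and a guiding state. Theorem \ref{cert} needs neither symmetry nor a guiding state. Its supermartingale is modelled on the classical Laplace transform computation for branching diffusions.

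\item Stratified source sampling was proposed as a remedy for Whitesides' problem by Gelbard and Roussel \cite{GR}; see also \cite{Blom}. Algorithm \ref{SI} is also a weighted ensemble method \cite{HK}. Polynomial bounds for stratified Markov chain Monte Carlo appear in \cite{DTVW}. The factor $h$ adapts the $h$-transform by distance to the boundary from \cite{CHKW}. We know of no earlier bound for transport eigenvalues that is polynomial in the size of the reactor.

\item The information-theoretic step in Theorem \ref{lower1} is the standard one for multi-armed bandits \cite{MT,KCG}.
\end{itemize}

\subsection{Limitations and open questions}

Realistic energy-dependent fission is usually not reciprocal. For such reactors Theorems \ref{cert}, \ref{comp} and \ref{strat} apply, but Corollary \ref{main} does not. We have proved Theorem \ref{strat} only for the time eigenvalue, and its powers of $L$ and $\Theta$ are unlikely to be sharp. We have not closed the logarithmic gap between Corollary \ref{main} and Theorem \ref{lower1}.

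The function $\Gamma$ is explicit but crude, and we have made no numerical experiments. Any better bound on $\|\varphi\|_\infty/\mu(\varphi)$ can replace it in Theorem \ref{cert}. Finding such bounds for realistic energy spectra is the main step towards practical use.

\appendix

\section{The upper confidence bound}\label{AppA}

\begin{proof}[Proof of Lemma \ref{imp}]
In the time problem put $b'=b$ and $\eta'=\us+\lambda_*>0$. In the generation problem put $b'=b/(k_*\wedge1)$ and $\eta'=\us$. By \eqref{eigT} or \eqref{eigG},
\[
\varphi(r,v)\le b'\int_0^\infty\e^{-\eta's}\rho(r+sv)\dd s .
\]
In particular $\|\varphi\|_\infty\le b'\|\rho\|_\infty/\eta'$. Now integrate the display over $v$. The integral $\int_V\rho(r+sv)\dd v$ is at most $|V|\,\|\rho\|_\infty$, and also at most $s^{-3}\|\rho\|_1$. Splitting at $s_0=1/(2b'|V|)$ gives
\[
\|\rho\|_\infty\le\tfrac12\|\rho\|_\infty+\frac{b'\|\rho\|_1}{2s_0^2}.
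\]
Hence $\|\rho\|_\infty\le4b'^3|V|^2\|\rho\|_1$. Finally, $\|\rho\|_1=|D||V|\mu(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cert}]
If $k_*$ lies outside the domain of $\Gamma$, then $k_*<\hat k_T$ always. Otherwise normalise $\|\varphi\|_\infty=1$. Let $\mathcal F_t$ contain the history up to $\gamma_t$ and the choice of $N_t$, and set
\[
X_t=\frac{\gamma_t(\varphi)}{k_*^t}\le\frac{Z_t}{k_*^t},\qquad w_t=\frac{gZ_t}{N_tk_*^{t+1}} .
\]
Given $\mathcal F_t$, the variable $X_{t+1}$ is a sum of independent variables in $[0,w_t]$ with total mean $X_t$.

Let $\xi\in[0,w]$ and $\theta>0$. Convexity of the exponential and the inequality $1-\e^{-x}\ge x/(1+x)$ give $\e^{-\theta\xi}\le1-\xi/(\theta^{-1}+w)$. Taking expectations and multiplying over the particles, we get, for every $\mathcal F_t$-measurable $\theta>0$,
\begin{equation}\label{lap}
\E\big[\e^{-\theta X_{t+1}}\,\big|\,\mathcal F_t\big]\le\exp\Big(-\frac{X_t}{\theta^{-1}+w_t}\Big).
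\end{equation}

Let $\xi_*=1/(\Gamma(k_*)\log(\e/\delta))$ and fix $\beta_0>\xi_*$. Put $\beta_t=\beta_0-\sum_{s<t}w_s$ and
\[
U_t=\exp(-X_t/\beta_t)\,\one_{\{\beta_t>0\}} .
\]
The variable $\beta_{t+1}$ is $\mathcal F_t$-measurable. Applying \eqref{lap} with $\theta=1/\beta_{t+1}$ on $\{\beta_{t+1}>0\}$ shows that $(U_t)$ is a nonnegative supermartingale.

If $k_*\ge\hat k_T$, then $\Xi_T(k_*)\le\xi_*<\beta_0$. This implies $0\le X_T<\beta_T$, so $U_T\ge\e^{-1}$. By the maximal inequality for nonnegative supermartingales,
\[
\P(k_*\ge\hat k_T\text{ for some }T)\le\e\,U_0=\exp\big(1-\mu(\varphi)/\beta_0\big).
\]
Lemma \ref{imp} gives $\mu(\varphi)\ge1/\Gamma(k_*)$. Letting $\beta_0\downarrow\xi_*$ bounds the probability by $\delta$.
\end{proof}

\section{Reciprocity}\label{AppB}

For bounded $u,u'\ge0$ define the symmetric bilinear form
\[
[u,u']=\int_Eu(r,-v)\,u'(r,v)\,M(v)\dd r\dd v .
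\]
Call an operator $P$ \emph{symmetric} if $[u,Pu']=[Pu,u']$. By (A3), $\Sigma$ is symmetric. The substitution $y=r+tv$ shows that $S_t$ is symmetric, since a reversed flight has the same transmission. Hence so is $G_z$. In the generation problem $\Sigma_{\mathtt f}$ and $\Sigma_{\mathtt s}$ are symmetric as well, and therefore so is $\mathsf R$.

\begin{lem}\label{doubling}
Let $P$ be a bounded, nonnegative, symmetric kernel on $E$. Let $F$ be a symmetric integral operator in the velocity variable with $a\chi(r)\le F(r,v,v')\le b\chi(r)$, where $0\le\chi\le1$ and $\int\chi>0$. Put $\varrho=\limsup_n\|(PF)^n1\|_\infty^{1/n}$. Then
\[
\mu(PF)^n1\le C\,\|P1\|_\infty\,\varrho^{\,n-1},\qquad n\ge1 .
\]
\end{lem}

\begin{proof}
Let $u_n=(PF)^n1$ and $I=\int_D\chi$. Let $y_n=(|V|I)^{-1}\int_E\chi u_n$ be the $\chi$-weighted average of $u_n$. The bounds on $F$ and the Cauchy--Schwarz inequality give
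\[
[1,Fu_n]\le\overline Mb|V|^2Iy_n,\qquad
[u_n,Fu_n]\ge a\int_D\chi\Big(\int_Vu_n\dd v\Big)^2\dd r\ge a|V|^2Iy_n^2 .
\]
By symmetry, $[u_n,Fu_n]=[1,Fu_{2n}]$. So $y_n^2\le C_1y_{2n}$ with $C_1=\overline Mb/a$. Iterating,
\[
y_n/C_1\le(y_{2^jn}/C_1)^{2^{-j}},\qquad j\ge1 .
\]
Letting $j\to\infty$ gives $y_n\le C_1\varrho^n$ for $n\ge1$, and this also holds for $n=0$. Finally,
\[
|D||V|\,\mu(u_n)\le[1,PFu_{n-1}]=[P1,Fu_{n-1}]\le\|P1\|_\infty\,\overline Mb|V|^2|D|\,y_{n-1}.\qedhere
\]
\end{proof}

Before the next lemma we record the form that \eqref{eigT} takes after integration over $v$. Let $q$ be the transmission, as in Section \ref{S5}. The substitution $y=r+sv$ gives
\begin{equation}\label{rho}
\rho(r)=\int_D\int_0^\infty\e^{-\lambda_*s}q(r,y,s)\,s^{-3}\,(\Sigma\varphi)\Big(y,\frac{y-r}s\Big)\dd s\dd y,\qquad a\rho\le\Sigma\varphi\le b\rho .
\end{equation}
For $y\ne r$ in $D$, the integral of $s^{-3}$ over those $s$ for which $(r,y,s)$ is a flight equals
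\begin{equation}\label{sint}
(v_{\max}^2-v_{\min}^2)/(2|y-r|^2).
\end{equation}
Since $D$ is bounded, it follows that $\inf_D\rho>0$.

\begin{lem}\label{holder}
In the time problem, let $z_1=2b|V|+1$ and $\lambda_*\le z\le z_1$. Then
\[
\limsup_n\|(G_z\Sigma)^n1\|_\infty^{1/n}\le2^{-(z-\lambda_*)/(z_1-\lambda_*)} .
\]
\end{lem}

\begin{proof}
The value of $(G_z\Sigma)^n1$ at a point is the Laplace transform, in $z$, of a positive measure. It is therefore log-convex in $z$, and it suffices to consider the two endpoints. At $z=z_1$ it is at most $2^{-n}$. At $z=\lambda_*$ it is bounded uniformly in $n$. Indeed, $\inf\rho>0$ implies that $\Sigma1$ is at most a multiple of $\Sigma\varphi$, and $G_{\lambda_*}\Sigma\varphi=\varphi$. The multiple depends on the reactor, but it disappears on taking $n$-th roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recip}]
In the generation problem, apply Lemma \ref{doubling} with $P=\mathsf R$ and $F=\Sigma_{\mathtt f}$. By (A2) this gives $\mu Q^n1\le Ck_*^n$, so $\amp\le C$.

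In the time problem, let $z=\lambda_*+\eps$ with $\eps\in(0,1]$. Then $G_z1\le1/\eta$. By Lemma \ref{holder} and (A2), the growth rate of $(G_z\Sigma)^n1$ is at most $\e^{-c\eps}$. Iterate \eqref{mild}, take Laplace transforms, and apply Lemma \ref{doubling} with $P=G_z$, $F=\Sigma$ and $\chi=1$. This gives
\[
\int_0^\infty\e^{-zt}\mu\psi_t1\dd t=\sum_{n\ge0}\mu(G_z\Sigma)^nG_z1\le C/\eps .
\]
For $t\in[n-1,n]$ we have $\psi_n1\le\e^{b|V|}\psi_t1$ and $\e^{-zn}\le\e^{\us}\e^{-zt}$. Hence $\sum_n\e^{-zn}\mu\psi_n1\le C/\eps$.
\end{proof}

\section{The Harnack inequality and the streaming constant}\label{AppC}

\begin{proof}[Proof of Lemma \ref{harn}]
Write $\lambda=\lambda_*$. By (A2), $|\lambda|\le C$ and $\e^{-\lambda s}q(r,y,s)\le1$. By \eqref{eigT},
\begin{equation}\label{ray}
\varphi(r,v)\ \text{ lies between $a$ and $b$ times }\ \int_0^{\kappa(r,v)}\e^{-\lambda s}q(r,r+sv,s)\rho(r+sv)\dd s .
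\end{equation}

\emph{Step 1: lower bounds.} By \eqref{rho} and \eqref{sint}, $\int_{B(r,R)}\rho\le C_R\,\rho(r)$ for $r\in D$ and each fixed $R$. Apply this with a larger $R$ at each point of $D\cap B(r,1)$, and average using \eqref{fat}. We obtain, for $r,y\in D$ with $|y-r|\le R$,
\begin{equation}\label{loc}
\bar\rho(y)\le C_R\,\rho(r),\qquad\int_{B(r,R)}\rho\le C_R\,\bar\rho(r),\qquad\bar\rho(y)\le C_R\,\bar\rho(r).
\end{equation}
This proves the last claim of the lemma. Restricting \eqref{ray} to $s\le1$ gives $\varphi\ge c(\kappa\wedge1)\bar\rho$, which is the lower bound.

\emph{Step 2: $\rho\le C\Theta\bar\rho$.} Let $H=\sup_D\rho/\bar\rho$, which is finite. Fix $s_0\in(0,1)$ and split \eqref{rho} according to the value of $s$.

The part $s<s_0$ is at most $b|V|s_0\sup_{B(r,v_{\max})}\rho$. By \eqref{loc} this is at most $Cs_0H\bar\rho(r)$. The part $s_0\le s\le2$ is at most $Cs_0^{-3}\bar\rho(r)$, again by \eqref{loc}.

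In the part $s>2$, use $q\le\Theta\bar q$, and write $(r',y',s')$ for the variables of integration in $\bar q$. We have $\e^{-\lambda s}s^{-3}\le C\e^{-\lambda s'}s'^{-3}$. Integrating over $y\in B(y',1)$ first produces $\bar\rho(y')\le C\rho(y')$. So this part is at most
\[
C\Theta\int_{D\cap B(r,1)}\Big(\int_D\int_0^\infty\e^{-\lambda s'}q(r',y',s')s'^{-3}\rho(y')\dd s'\dd y'\Big)\dd r'\le C\Theta\bar\rho(r),
\]
where the last inequality is the lower bound in \eqref{rho}. Altogether $H\le Cs_0H+Cs_0^{-3}+C\Theta$. Taking $s_0$ to be a small constant gives $H\le C\Theta$.

\emph{Step 3: the upper bound.} By Step 2 and \eqref{loc}, the part $s\le2$ of \eqref{ray} is at most $C\Theta(\kappa\wedge2)\bar\rho(r)$. The part $s>2$ occurs only when $h=1$, and it is at most
\[
C\Theta^2\int_2^{\kappa}\e^{-\lambda s}\,\bar q(r,r+sv,s)\,\bar\rho(r+sv)\dd s .
\]
Inside $\bar q$ we have $\bar\rho(r+sv)\le C\rho(y')$ and $\e^{-\lambda s}\le C\e^{-\lambda s'}$. Drop the restriction on $y'$ and integrate over $s\in(s'-1,s'+1)$. We obtain the triple integral of Step 2, with $\Theta^2$ in front and without the factor $s'^{-3}$. Every flight has $s'\le CL$, so this is at most $C\Theta^2L^3\bar\rho(r)$.
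\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
Fix a flight $(r,y,s)$ with $s\ge1$, and let $0<\nu\le1/2$. The flights within $\nu$ of it, in each of the three arguments, have measure at least $c\nu^7$. To see this, choose $r',y'\in D$ within a small multiple of $\nu$ of $r,y$, using \eqref{fat}. The admissible values of $s'$ form the interval
\[
\big[\,|y'-r'|/v_{\max},\ |y'-r'|/v_{\min}\,\big].
\]
Its endpoints are within a small multiple of $\nu$ of those of an interval of length at least $c$ that contains $s$. So it meets $(s-\nu,s+\nu)$ in length at least $c\nu$. Every flight has $q\ge\e^{-CL}$, and $\Theta\le\e^{CL}$ follows.

Call $-\log q$ the optical depth. Parametrise the fixed flight and a neighbour within $\nu$ linearly by $[0,1]$. At equal parameters their positions differ by at most $\nu$, and their velocities by at most $C\nu$. In cases (i) and (ii) their optical depths therefore differ by at most
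\begin{equation}\label{depth}
CL\nu+C\times(\text{time the fixed flight spends within $\nu$ of an interface}).
\end{equation}
We will take $\nu=cL^{-2}$. If \eqref{depth} is at most $C$, then the integral of $q$ over these neighbours is at least $cL^{-14}q(r,y,s)$.

(i) The flight comes near at most $CL$ balls. It spends time at most $C\sqrt\nu$ within $\nu$ of each of their boundaries. So \eqref{depth} is at most $C$.

(ii) Let $s\ge2$. If the flight stays within distance $1/2$ of $\partial D$, the interfaces play no role. Otherwise we first replace it by a nearby flight, as follows.

Remove a small constant time from each end. This does not increase the optical depth. The distance to $\partial D$ is concave along the flight, so both endpoints are now at distance at least $c/L$ from $\partial D$. Let $\nu_1$ be a sufficiently small multiple of $1/L$.

Suppose that a spatial coordinate varies by less than $\nu_1$ along the flight and comes within $\nu_1$ of an integer $j$. Replace it by a function $j\pm\nu_1(t-t_0)$ of the parameter $t\in[0,1]$. Choose the sign and $t_0\in[0,1]$ so that its integer part is unchanged for almost every $t$. After doing this for each such coordinate, the endpoints have moved by $O(\nu_1)$ and are still in $D$. Adjust $s$ by $O(\nu_1)$ to make the velocity admissible.

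The new flight visits the same cubes at the same parameters, so the optical depth has grown by at most $CL\nu_1\le C$. It lies within $1/2$ of the original flight. Each of its coordinates either varies by at least $\nu_1$, or stays at least $\nu_1$ from the integers. For $\nu<\nu_1$ it therefore spends time at most $CL\nu/\nu_1\le C$ within $\nu$ of the lattice planes. Apply \eqref{depth} to the new flight.
\end{proof}

\section{Lower bounds}\label{AppD}

For $z>0$ define a convolution operator on $L^2(\R^3)$ by
\[
\cG_zu(r)=\int_V\int_0^\infty\e^{-zt}u(r+tv)\dd t\dd v .
\]
Its kernel is even and nonnegative, with mass $|V|/z$. Its Fourier multiplier is $\int_Vz/(z^2+(\xi\cdot v)^2)\dd v>0$. Thus $\cG_z^D=\one_D\cG_z\one_D$ is compact and positive semidefinite. We use three elementary facts about symmetric nonnegative kernels on $L^2$.
\begin{itemize}
\item An operator dominated by a convolution kernel has norm at most the mass of that kernel.
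\item The norm of a convolution restricted to a ball or half-ball tends to its mass as the radius grows.
\item If $Pu\le u$ for a positive function $u$, then $\|P\|\le1$ (Schur's test).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{lower1}]
Let $\sigma_0=|V|(3a+b)/4$. We use reactors with $\sigma_{\mathtt s}=0$, $\sigma\equiv\sigma_0$ and $\Sigma(r,v,v')=\varsigma(r)\in[a,b]$. They satisfy (A1) and (A3). We treat the time problem first. With $z_*=\lambda_*+\sigma_0$, equation \eqref{eigT} gives
\[
\rho\le\cG_z^D(\varsigma\rho)\ \text{ if }z_*\ge z>0,\qquad\rho\ge\cG_z^D(\varsigma\rho)\ \text{ if }z>0\text{ and }z_*\le z .
\]
At $z=a|V|/2$ we have $\|a\cG^D_z\|>1$ for large $L$. Schur's test then gives $z_*>a|V|/2$, so (A2) holds.

\emph{Step 1: a criterion.} For $z>a|V|$, put
\[
\cR_z^D=\sum_{n\ge1}a^{n-1}(\cG_z^D)^n,\qquad
\Phi(z,\varsigma)=\big\|(\varsigma-a)^{1/2}\,\cR_z^D\,(\varsigma-a)^{1/2}\big\| .
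\]
If $z_*\ge z$, iteration gives $\rho\le\cR^D_z((\varsigma-a)\rho)$. So the operator in $\Phi$ maps the nonzero function $(\varsigma-a)^{1/2}\rho$ to a larger one, and $\Phi\ge1$. If $z_*\le z$ the inequality is reversed, and Schur's test on $\{\varsigma>a\}$ gives $\Phi\le1$. Hence
\begin{equation}\label{BS}
\Phi(z,\varsigma)<1\ \Rightarrow\ z_*<z,\qquad\Phi(z,\varsigma)>1\ \Rightarrow\ z_*>z .
\end{equation}
Also $\Phi=\|(\cR_z^D)^{1/2}(\varsigma-a)(\cR_z^D)^{1/2}\|$, and $\cR_z^D$ is compact. So $\Phi$ is continuous under weak-$*$ convergence of $\varsigma$.

\emph{Step 2: many nearly independent cores.} Define $\cR_z$ in the same way on all of $\R^3$. Its kernel has mass $|V|/(z-a|V|)$, which equals $4/(b-a)$ at $z=\sigma_0$. Fix a ball $B$ so large that $\omega=\|\one_B\cR_{\sigma_0}\one_B\|>2/(b-a)$. Put $p=1/((b-a)\omega)\in[\frac14,\frac12)$.

The kernel of $\cR_z$ is an integral over chains of flights. A chain of total length at least $\ell$ lasts for time at least $\ell/v_{\max}$. Comparing with a slightly smaller value of $z$, such chains contribute mass at most $C\e^{-c\ell}$, uniformly for $z$ near $\sigma_0$. Choose $\ell=C\log(1/\eps)$ so that this is at most $\eps$.

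Place $J\ge c(L/\ell)^3$ translates $B_1,\dots,B_J$ of $B$ in $D$, at distance at least $\ell$ from one another and from $\partial D$. Let $U$ be their union. A chain from one core to another, or from a core to the outside of $D$, has length at least $\ell$. Moreover the kernel is monotone in $z$, so $\|\cR_z-\cR_{\sigma_0}\|\le C|z-\sigma_0|$. Hence, for $|z-\sigma_0|\le2\eps$,
\[
\|\one_U\cR_z^D\one_U\|\le\omega+C_1\eps,\qquad\|\one_{B_j}\cR_z^D\one_{B_j}\|\ge\omega-C_1\eps .
\]
Put $\Delta=2pC_1\eps/\omega$, and define
\[
\varsigma_0=a+(b-a)(p-\Delta)\one_U,\qquad\varsigma_j=\varsigma_0+2(b-a)\Delta\one_{B_j}.
\]
For small $\eps$ the last two estimates give
\begin{equation}\label{sep}
\Phi(\sigma_0-2\eps,\varsigma_0)<1<\Phi(\sigma_0+2\eps,\varsigma_j),\qquad1\le j\le J .
\end{equation}

\emph{Step 3: random microstructure.} Partition the cores into finitely many small pieces. For $0\le j\le J$, let $\P_j$ be the law under which $\varsigma=a$ outside $U$, and $\varsigma$ takes independent values in $\{a,b\}$ on the pieces, with mean $\varsigma_j$. As the mesh tends to zero, $\varsigma\to\varsigma_j$ weak-$*$ in probability. By \eqref{BS} and \eqref{sep}, with probability tending to one, $\lambda_*<-2\eps$ under $\P_0$ and $\lambda_*>2\eps$ under each $\P_j$ with $j\ge1$.

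The output of the algorithm is therefore negative with probability at least $1-\delta-o(1)$ under $\P_0$, and at most $\delta+o(1)$ under $\P_j$. For a fine mesh, the relative entropy between the two laws of its transcript is thus at least $c\log(1/\delta)$.

These two laws differ only through first look-ups in pieces of $B_j$. Each of these returns a Bernoulli variable with parameter $p-\Delta$ or $p+\Delta$. By the chain rule, as in \cite[Lemma 1]{KCG}, the relative entropy is at most $C\Delta^2n_j$, where $n_j$ is the mean number of look-ups in $B_j$ under $\P_0$. So
\[
\sum_jn_j\ge cJ\eps^{-2}\log(1/\delta),
\]
and some realisation of $\varsigma$ has at least this cost.

\emph{Step 4: the generation problem.} For these reactors $Q=G_0\Sigma$ and $\mathsf R1\le1/\sigma_0$. Also $\keff\ge\|a\cG_{\sigma_0}^D\|\ge c$, so (A2) holds. If $\lambda_*>0$, the time eigenfunction satisfies $Q\varphi\ge\varphi$, so $\keff\ge1$. If $\lambda_*<-2\eps$, Lemma \ref{holder} at $z=0$ gives $\keff\le\e^{-c\eps}$. The same argument therefore applies after multiplying $\eps$ by a constant.
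\end{proof}

\begin{proof}[Proof of Theorem \ref{lower2}]
Let $V=\{1\le|v|\le2\}$ and $V_+=\{v\in V:v_1\ge1/2\}$. Let $b\ge2/|V|$ be a large constant, chosen below. The \emph{base reactor} has $\sigma_{\mathtt s}=0$ and the following cross-sections.
\begin{itemize}
\item On $\{r_1\ge0\}$: $\Sigma=2/|V|$ and $\sigma=3$.
\item On $\{r_1<0\}$: $\Sigma=b$, with $\sigma=3$ for $v\in V_+$ and $\sigma=3+5b|V|$ otherwise.
\end{itemize}
Put $\ell=\lfloor L/2\rfloor$ and $w=\e^{-\ell}$. A \emph{channel} is a set
\[
\mathcal T=\{r:r_1<0,\ |(r_2,r_3)-\xi|<w\},\qquad|\xi|\le1/20 .
\]
The corresponding \emph{channel reactor} is the base reactor with $\sigma$ changed to $3$ on $\mathcal T\times V$.

\emph{All these reactors satisfy {\rm(A2)}.} Suppose that $\lambda_*<-2$. Then $\rho\ge(2/|V|)\cG_1^{D_+}\rho$ on the half-ball $D_+=D\cap\{r_1>0\}$. The norm of this operator tends to $2$, which contradicts Schur's test for large $L$. So (A2) holds with $\us=3$ and $\eta=1$.

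\emph{The base reactor has $\lambda_*\le-1$.} Let $\theta=2b|V|$ and $f(r)=\exp(-\theta\min(r_1,0))$. By \eqref{mild}, $u\mapsto\psi_t[fu]/f$ is the transport semigroup with $\sigma$ replaced by $\tilde\sigma=\sigma+\theta v_1\one_{\{r_1<0\}}$. One checks that $\Sigma1-\tilde\sigma=-1$ on $\{r_1\ge0\}$ and $\Sigma1-\tilde\sigma\le-3$ on $\{r_1<0\}$. Hence $\psi_tf\le\e^{-t}f$. Since $\varphi$ is at most a multiple of $f$, we get $\lambda_*\le-1$.

\emph{Each channel reactor has $\lambda_*>1$.} Suppose that $\lambda_*\le1$. Then $\e^{-\lambda_*s}q\ge\e^{-4s}$ for every flight along which $\sigma=3$. For $0\le j\le\ell$, let $B_j$ be the ball of radius $1/10$ centred at $(j-\ell-1,0,0)$, and let $I_j=\inf_{B_j}\rho>0$. On these balls $\Sigma\varphi=b\rho$.

Every flight from $B_j$ to $B_{j+1}$ has its velocity in $V_+$. So \eqref{rho} and \eqref{sint} give $I_j\ge c_0bI_{j+1}$, with an absolute constant $c_0>0$. Choose $b$ so that $c_0b\ge\e^{10}$. Then $I_0\ge\e^{10\ell}I_\ell$.

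The sets $B_0\cap\mathcal T$ and $B_\ell\cap\mathcal T$ have volume at least $cw^2$. Flights between them stay in $\mathcal T$ and last for time at most $\ell+1$. By \eqref{rho} and \eqref{sint},
\[
\rho\ge cw^2\ell^{-2}\e^{-4\ell}I_0\qquad\text{on }B_\ell\cap\mathcal T .
\]
Applying \eqref{rho} once more, to flights within $B_\ell$, gives $I_\ell\ge cw^4\ell^{-2}\e^{-4\ell}I_0$. Altogether $I_0\ge c\ell^{-2}\e^{2\ell}I_0$, which is false for large $L$.

\emph{Conclusion.} There are $J\ge cw^{-2}\ge c\,\e^L$ disjoint channels. Let $n$ be the cost of the algorithm on the base reactor. For some channel, the probability that this run makes a look-up in it is at most $n/J$. With the same internal randomness, the run on that channel reactor is identical unless such a look-up occurs. The two output laws must be at total variation distance at least $1/2$. Hence $n\ge J/2$.
\end{proof}

\end{document}
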